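\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title{Structure and rigidity of concave spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study locally compact synthetic spacetimes whose time separation is concave along pairs of timelike geodesics and whose timelike geodesics are extendible. No manifold structure or dimension bound is assumed. We prove that an open dense subset is a Lipschitz manifold, with Lorentz normed tangent spaces almost everywhere, and that these tangent spaces are linearly isometric on each of its components. If geodesics do not branch, the whole space is a $C^1$-manifold with a continuous Lorentz--Finsler structure. It is then Lorentzian as soon as one tangent space is, and flat as soon as one tangent space has no continuous symmetry.
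\end{abstract}

\section{Introduction}

This article shows that the concavity of the time separation function forces a synthetic spacetime to carry a manifold structure and a rigid Lorentz--Finsler geometry.

The model for such a statement comes from metric geometry. Busemann \cite{Bu1} proposed the convexity of the distance between geodesics as a notion of nonpositive curvature that admits Finsler spaces. Two kinds of results describe these spaces. Those of the first kind produce a manifold. Andreev \cite{An1,An2} proved that a locally convex G-space (in which geodesics extend uniquely) is a topological manifold with normed tangent cones. Fujioka--Gu \cite{FG1,FG3} allowed branching, extending the theory of Lytchak--Nagano \cite{LN}, and they obtained a $C^1$-structure on G-spaces under an additional differentiability assumption \cite{FG2}. Results of the second kind start from a smooth manifold and prove rigidity. By Ivanov--Lytchak \cite{IL}, a locally convex Finsler manifold is of Berwald type, so that parallel transport identifies all its tangent norms.

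Axiomatic spacetimes also go back to Busemann \cite{Bu2}, and have been studied intensively since the work of Kunzinger--S\"amann \cite{KS}. Concavity was derived from triangle comparison in \cite{BKR}, and Er\"os--Gieger \cite{EG} adopted it as a curvature condition in their Cartan--Hadamard theorem. Beran--Er\"os--Ohta--Rott \cite{BEOR} proved that, for smooth Berwald spacetimes, it amounts to nonnegative flag curvature in timelike directions. They asked whether concavity by itself forces the Berwald condition. For singular spaces, tangent cones and splitting have been studied under the stronger assumption of triangle comparison \cite{BR,B+}, but we know of no result that produces a manifold from concavity.

We prove results of both kinds, starting from the time separation alone. The axioms are given in Definition~\ref{df:main}. A \emph{Lorentz norm} on a finite-dimensional vector space is a continuous, positively homogeneous function $F\ge0$ such that $\Omega=\{F>0\}$ is a nonempty convex cone, $\overline\Omega$ contains no line, and $F$ is concave on $\Omega$. A point is \emph{regular} if geodesics do not branch there to first order (Definition~\ref{df:reg}).

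\begin{theorem}[Structure and rigidity]\label{th:A}
Let $(X,\tau)$ be a concave spacetime with extendible geodesics. Then there is an open dense set $M\subset X$, containing all regular points, with the following properties.
\begin{enumerate}[{\rm (I)}]
\item Each component of $M$ is a Lipschitz manifold of finite dimension, and almost every point of it is regular.
\item At every regular point $p$ there are a Lorentz normed space $(T_pX,F_p)$ and a chart $\Phi$ with values in $T_pX$ such that
\begin{equation}\label{eq:E}
\tau(x,y)=F_p\bigl(\Phi(y)-\Phi(x)\bigr)+o\bigl(|\Phi(y)-\Phi(x)|\bigr)\qquad\text{as } x,y\to p.
\end{equation}
\item The tangent spaces at any two regular points in the same component of $M$ are linearly isometric.
\end{enumerate}
\end{theorem}

Without branching, there is no singular set and much more can be said.

\begin{theorem}[Non-branching case]\label{th:B}
Suppose in addition that $X$ is connected and non-branching.
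\begin{enumerate}[{\rm (I)}]
\item $X$ is a $C^1$-manifold with a continuous function $F\colon TX\to[0,\infty)$ whose restrictions to the tangent spaces are Lorentz norms. Geodesics are $C^1$ and are determined by their initial velocities. On small diamonds, $\tau(x,y)$ is the supremum of $\int F(\dot c)\,dt$ over $C^1$-curves $c$ from $x$ to $y$ with $F(\dot c)>0$.
\item All tangent spaces are linearly isometric to one space $(V,F)$. For every geodesic $\gamma$ and all $s,t$, some linear isometry $T_{\gamma(s)}X\to T_{\gamma(t)}X$ sends $\dot\gamma(s)$ to $\dot\gamma(t)$.
\item If the group of linear isometries of $(V,F)$ is discrete, then $X$ is flat: every point has a chart with values in $V$ in which $\tau(x,y)=F(y-x)$.
\end{enumerate}
\end{theorem}

At the opposite extreme to (III), the validity of special relativity at one point propagates to the whole space.

\begin{corollary}[Lorentzian case]\label{cr:C}
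In Theorem~\ref{th:B}, suppose that one tangent space is the standard Minkowski space. Then $F$ comes from a continuous Lorentzian metric, and $X$ has timelike curvature bounded above by $0$ in the sense of triangle comparison \cite{KS,BKR}.
\end{corollary}

The isometries above come from a parallel transport built out of midpoints. On a smooth Finsler spacetime, the invariance of $F$ under this transport is the Berwald condition on the timelike cones (Remark~\ref{rm:Ber}). In this sense we answer the question of \cite{BEOR} in a setting with no differentiable structure. To our knowledge, the cited literature on singular metric spaces has no counterpart to Theorem~\ref{th:A}(III).

The metric arguments do not carry over. There is no distance function, the space of directions is noncompact, and concavity compares only two future-directed geodesics, so it gives no comparison at the middle vertex of a triangle. We construct a metric from the causal order, in the manner of Thompson \cite{Th}, and obtain the linear structure from a Baire category argument for the functions $\tau(q,\cdot)$. These serve as coordinates, as distance functions do in \cite{LN,FG1}. As in \cite{IL} and \cite[Lemma~5.1]{BEOR}, rigidity comes from Jacobi fields that vanish at a point. Here there is no Jacobi equation, and we replace it by a discrete estimate and a volume argument.

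Section~\ref{sc:pre} contains the definitions and the auxiliary metric. We construct tangent spaces and charts in Section~\ref{sc:tan}, and complete the proof of Theorem~\ref{th:A} in Section~\ref{sc:rig}. Theorem~\ref{th:B} and Corollary~\ref{cr:C} are proved in Section~\ref{sc:nb}. Section~\ref{sc:prob} lists what remains open.

\section{Concave spacetimes}\label{sc:pre}

\subsection{Definitions and geodesics}

Let $X$ be a locally compact metrizable space and $\tau\colon X\times X\to[0,\infty]$ a function. Write $x\ll y$ if $\tau(x,y)>0$, and assume $\tau(x,z)\ge\tau(x,y)+\tau(y,z)$ for $x\ll y\ll z$. Put $I^+(x)=\{y\mid x\ll y\}$ and $I^-(x)=\{y\mid y\ll x\}$. The sets $I(x,y)=I^+(x)\cap I^-(y)$ are called \emph{diamonds}. A \emph{geodesic} is a continuous curve $\gamma$ with $\tau(\gamma(s),\gamma(t))=|\gamma|(t-s)$ for $s\le t$, where the constant $|\gamma|\in(0,\infty)$ is its \emph{speed}. Thus all geodesics are future-directed and timelike. A \emph{local geodesic} has this property near each parameter.

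\begin{definition}[Concave spacetimes]\label{df:main}
We call $(X,\tau)$ a \emph{concave spacetime with extendible geodesics} if it is covered by open sets $U$ satisfying the following.
\begin{enumerate}[(A)]
\item $\tau$ is finite and continuous on $U\times U$, and any $x\ll y$ in $U$ are joined by a geodesic.
\item Every neighborhood $U'$ of a point $x\in U$ contains points $a,b$ with $x\in I(a,b)\subset U'$.
\item For geodesics $\eta,\xi\colon[0,1]\to U$ with $\eta(0)\ll\xi(0)$ and $\eta(1)\ll\xi(1)$,
\begin{equation}\label{eq:ccv}
\tau\bigl(\eta(t),\xi(t)\bigr)\ge(1-t)\tau\bigl(\eta(0),\xi(0)\bigr)+t\tau\bigl(\eta(1),\xi(1)\bigr)\qquad(0\le t\le1).
\end{equation}
\item Every geodesic $[0,1]\to U$ extends to a local geodesic on an open interval containing $[0,1]$.
\end{enumerate}
It is \emph{non-branching} if two geodesics on the same interval coincide whenever they agree on a nondegenerate subinterval.
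\end{definition}

\begin{remark}[Examples]
Condition (B) is strong causality, and (C) is the local concavity of \cite{EG}, called local timelike concavity in \cite{BEOR}. Examples include the strongly causal Berwald spacetimes of \cite[Theorem~1.1]{BEOR} and Lorentz normed spaces with strictly concave, possibly nondifferentiable, unit hypersurface. Another is $\R\times Y$ with $\tau=\sqrt{t^2-d_Y^2}$ on the future cone, where $Y$ is a proper Busemann convex space with extendible geodesics. Taking for $Y$ two different strictly convex normed spaces glued at a point shows that $M\ne X$ can occur, and that both norm and dimension may differ between components of $M$.
\end{remark}

All our assertions reduce to local ones. We therefore replace $X$ by a diamond $I(a,b)$ with $a,b\in U$ whose closure is a compact subset of $U$. Let $\le$ be the closure of the relation $\ll$. Approximating $x$ from the past and $z$ from the future extends the reverse triangle inequality to $x\le y\le z$, and shows that $\le$ is transitive. By (B), if $x_k\le y_k\le z_k$ and $x_k,z_k\to p$, then $y_k\to p$. In particular, $\le$ is a partial order. For compact $K\subset X$, the set
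\[ J(K)=\{z\mid x\le z\le y\text{ for some }x,y\in K\} \]
is compact, since $\tau(a,\cdot)$ and $\tau(\cdot,b)$ are bounded away from $0$ on it.

\begin{lemma}[Geodesics; cf.\ {\cite[Section~2]{EG}}]\label{lm:geo}
\begin{enumerate}[{\rm (1)}]
\item If $\eta,\xi$ are geodesics or constant curves on $[0,1]$ with $\eta(0)\le\xi(0)$ and $\eta(1)\le\xi(1)$, then $\eta(t)\le\xi(t)$ and \eqref{eq:ccv} holds.
\item For $x\ll y$, the geodesic $t\mapsto[x,y]_t$ from $x$ to $y$ on $[0,1]$ is unique, and $[x,y]_t$ is continuous in $(x,y,t)$.
\item Local geodesics are geodesics. A maximally extended geodesic leaves every compact set in both directions.
\item If $q\ll x\le y$ and $x\neq y$, then $\tau(q,x)<\tau(q,y)$. The time-reversed statement also holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply (C) to $\eta|_{[0,1-\ve]}$ and $\xi|_{[\ve,1]}$, and let $\ve\to0$. A constant curve is a limit of short geodesics ending or starting at its value.

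(2) Uniqueness follows from (1). If $(x_k,y_k)\to(x,y)$ and $0<t<1$, any accumulation point $z$ of $[x_k,y_k]_t$ satisfies $\tau(x,z)=t\tau(x,y)$ and $\tau(z,y)=(1-t)\tau(x,y)$. Hence $z=[x,y]_t$. Monotonicity in $t$ and (B) give joint continuity.

(3) For a local geodesic, $t\mapsto\tau(\gamma(s),\gamma(t))$ is concave for $t>s$ by (1). It is at least $|\gamma|(t-s)$, with equality near $s$, so equality holds throughout. If an end of a geodesic stays in a compact set, its parameter is bounded, and it converges because $\le$ is a closed partial order. It can then be extended by (D).

(4) If $\tau(q,x)=\tau(q,y)$, the reverse triangle inequality gives $[q,x]_t=[q,y]_t$ for all $t<1$. Hence $x=y$.
\end{proof}

We refer to (1) simply as \emph{concavity}, and apply it to affinely reparametrized subsegments. In particular, $\tau(q,\cdot)$ is concave along geodesics in $I^+(q)$.

\subsection{An auxiliary metric}

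Fix $o\in X$ and put $X_o=I^+(o)$ and $f=\tau(o,\cdot)$. From now on we work in $X_o$. A geodesic \emph{through} $x$ is one defined near $0$ with $\gamma(0)=x$. It is \emph{radial} if it extends to $\gamma(-1)=o$. We write $\gamma_k\to\gamma$ for uniform convergence near $0$.

A family of maximally extended geodesics is \emph{bounded} if, for some $\ve>0$, the pairs $(\gamma(-\ve),\gamma(\ve))$ are defined and lie in a compact subset of $\{(x,y)\mid o\ll x\ll y\}$. By Lemma~\ref{lm:geo}(2), every sequence in such a family subconverges to a geodesic. The next lemma prevents geodesics from degenerating to null curves.

\begin{lemma}[Compactness]\label{lm:cpt}
Let $K\subset X_o$ be compact and $\Lambda\ge1$. Consider the maximally extended geodesics $\gamma$ with $|\gamma|\ge1/\Lambda$ for which there are $t_0\le0\le t_1$, $t_0<t_1$, such that
\[ \gamma(t_0),\gamma(t_1)\in K,\qquad f(\gamma(t_1))-f(\gamma(t_0))\le\Lambda(t_1-t_0). \]
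They form a bounded family. So do the radial geodesics through points of $K$.
\end{lemma}

\begin{proof}
Note that $|\gamma|\le\Lambda$. Let $K'\subset X_o$ be a compact neighborhood of $J(K)$. By Lemma~\ref{lm:geo}(4), $f(z)-f(x)$ has a positive lower bound over $x\in K$, $z\in\partial K'$ with $x\le z$. By concavity, $f\circ\gamma$ has slope at most $\Lambda$ after $t_1$. Hence $\gamma$ stays in $K'$ up to time $t_1+\ve_1$, for a uniform $\ve_1>0$.

Put $x=\gamma(t_0)$ and $y=\gamma(t_1+\ve_1)$, so that $\tau(x,y)\ge\ve_1/\Lambda$. If $z=\gamma(t_0-t)\in\partial K'$, then $\Lambda t\ge\tau(z,y)-\tau(x,y)$. The right-hand side has a uniform positive lower bound, by compactness and Lemma~\ref{lm:geo}(4). Thus $\gamma([-\ve,\ve])\subset K'$ for a uniform $\ve$. For radial geodesics, take $t_0=-1/2$, $t_1=0$ and enlarge $K$.
\end{proof}

The maps $\varphi_s(x)=[o,x]_{\exp(-s)}$, $s\ge0$, form a semigroup and preserve $\le$. Hence
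\[ d(x,y):=\min\{s\ge0\mid \varphi_s(x)\le y,\ \varphi_s(y)\le x\} \]
is a metric on $X_o$. We have $|\log f(x)-\log f(y)|\le d(x,y)$. In particular, $\tau\le Cd$ on compact sets. Here and below, $C$ and $c$ denote positive constants that may change from line to line.

\begin{lemma}[Balls and diamonds]\label{lm:ball}
For a bounded family $\Gamma$ there is $C$ such that, for all $\gamma\in\Gamma$ and all uniformly small $s\ge0$,
\begin{align*}
d(\gamma(0),y)\le s\ &\Longrightarrow\ \gamma(-Cs)\le y\le\gamma(Cs),\\
\gamma(-s)\le y\le\gamma(s)\ &\Longrightarrow\ d(\gamma(0),y)\le Cs.
\end{align*}
\end{lemma}

\begin{proof}
Let $\gamma,\eta$ belong to a bounded family, with $\eta(0)\le\gamma(0)$. By uniform continuity, $\eta(\delta)\ll\gamma(\ve)$ and $\eta(-\ve)\ll\gamma(-\delta)$ for a uniform $\delta>0$. Concavity yields
\begin{equation}\label{eq:star}
\eta(s)\le\gamma(Cs),\qquad\eta(-Cs)\le\gamma(-s)\qquad\text{for small }s\ge0.
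\end{equation}
We apply this to small shifts of members of $\Gamma$ and to radial geodesics. Put $x=\gamma(0)$.

If $d(x,y)\le s$, then $\gamma(-Cs)\le\varphi_s(x)\le y$. Moreover $\varphi_{2s}(x)\le\varphi_s(y)\le x$, so $\varphi_s(y)$ lies in a fixed compact set. A radial geodesic through $\varphi_s(y)$ reaches $y$ at time $\exp(s)-1$, and \eqref{eq:star} gives $y\le\gamma(Cs)$.

If $\gamma(-s)\le y\le\gamma(s)$, then $\varphi_{Cs}(x)\le\gamma(-s)\le y$ and $\varphi_{Cs}(y)\le\varphi_{Cs}(\gamma(s))\le x$.
\end{proof}

It follows that $d$ induces the topology, that geodesics are locally Lipschitz, and that the local bi-Lipschitz class of $d$ does not depend on $o$.

\begin{lemma}[Lipschitz estimates]\label{lm:lip}
Given a compact set $K\subset X_o$ and $\kappa>0$, there is $C$ with the following property. If $x,y\in K$ satisfy $\tau(x,y)\ge\kappa d(x,y)>0$, and $d(x,x'),d(y,y')\le d(x,y)/C$, then $x'\ll y'$ and
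\begin{align*}
|\tau(x',y')-\tau(x,y)|&\le C\bigl(d(x,x')+d(y,y')\bigr),\\
d([x',y']_t,[x,y]_t)&\le C\bigl((1-t)d(x,x')+t\,d(y,y')\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Let $\gamma$ be a maximal extension of the unit speed geodesic from $x=\gamma(0)$ to $y=\gamma(l)$. By Lemma~\ref{lm:cpt}, the shifts $\gamma(t+\cdot)$, $0\le t\le l$, lie in a bounded family depending only on $K$ and $\kappa$. Thus
\[ \gamma(-s_0)\le x'\le\gamma(s_0),\qquad\gamma(l-s_1)\le y'\le\gamma(l+s_1), \]
where $s_0=C'd(x,x')$ and $s_1=C'd(y,y')$ are at most $l/3$ if $C$ is large. This gives the first estimate. By concavity, $\gamma(tl-s_t)\le[x',y']_t\le\gamma(tl+s_t)$ with $s_t=(1-t)s_0+ts_1$. Lemma~\ref{lm:ball} gives the second estimate.
\end{proof}

In particular, $\tau(x,y)$ and $[x,y]_t$ are locally Lipschitz on $\{o\ll x\ll y\}$.

\section{Tangent spaces and charts}\label{sc:tan}

\subsection{Regular points}

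\begin{definition}[Regular points]\label{df:reg}
A point $p$ is \emph{regular} if, for any geodesics $\gamma,\eta$ through $p$ that agree for $t\le0$ and any $\lambda>1$, we have $\gamma(t)\ll\eta(\lambda t)$ for all small $t>0$.
\end{definition}

By concavity, it suffices to have this for one $t>0$. In a non-branching space every point is regular. Fix a countable dense set $\cD\subset X_o$.

\begin{lemma}[Abundance of regular points]\label{lm:reg}
Regular points are dense. In any bi-Lipschitz chart onto an open subset of $\R^n$, almost every point is regular.
\end{lemma}

\begin{proof}
For $q,q'\in\cD$, consider the open set
\[ Z(q,q')=\{x\in I^-(q)\cap I^-(q')\mid [x,q]_t\ll[x,q']_t\text{ for some }t\in(0,1)\}. \]
Suppose $p$ is not regular, as witnessed by $\gamma,\eta,\lambda$. Choose small $0<t_0<t_1<t_2<\lambda t_0$ and $q,q'\in\cD$ with
\[ \gamma(t_0)\ll q\ll\gamma(t_1),\qquad\eta(t_2)\ll q'\ll\eta(\lambda t_0). \]
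Then $p\notin Z(q,q')$, since $\gamma(tt_0)\le[p,q]_t$ and $[p,q']_t\le\eta(\lambda tt_0)$.

Put $t_*=(t_1+t_2)/2$ and fix $0<\delta<1-t_1/t_*$. For small $s>0$, let $\gamma(-s-\delta s)\le x\le\gamma(-s+\delta s)$, and define $t$ by $t/(1-t)=s/t_*$. Concavity gives
\[ [x,q]_t\le\gamma\bigl((1-t)s(-1+\delta+t_1/t_*)\bigr)\ll p\ll\eta\bigl((1-t)s(-1-\delta+t_2/t_*)\bigr)\le[x,q']_t. \]
By Lemma~\ref{lm:ball}, $Z(q,q')$ therefore contains a ball of radius $cs$ within distance $Cs$ of $p$, for all small $s$. So $p$ lies in the nowhere dense set $\partial Z(q,q')$, and in a chart it is not a density point of the complement of $Z(q,q')$. The theorems of Baire and Lebesgue complete the proof.
\end{proof}

\subsection{Differentiable time separation functions}

Fix a regular point $p$. Let $\cF_p$ be the set of functions $g=\tau(q,\cdot)$, $o\ll q\ll p$, such that $g\circ\eta$ is differentiable at $0$ for every geodesic $\eta$ through $p$. We show that there are many such functions.

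For geodesics $\alpha,\eta$ through $p$, let $\theta(\alpha,\eta)$ be the infimum of $\log\lambda$ over those $\lambda\ge1$ for which
\[ \alpha(-\lambda t)\le\eta(-t),\qquad\eta(-\lambda t)\le\alpha(-t) \]
hold for some $t>0$, and hence for all smaller $t$. This is a finite pseudometric, by \eqref{eq:star}. If $\theta(\alpha,\eta)<\log\lambda$, then $|\eta|\le\lambda|\alpha|$. Convergence of geodesics through $p$ implies $\theta$-convergence. Geodesics within bounded $\theta$-distance of a radial one satisfy the hypotheses of Lemma~\ref{lm:cpt}. Hence the metric space associated with $\theta$ is proper.

\begin{proposition}[Enough differentiable functions]\label{pr:diff}
Every geodesic $\eta$ through $p$ satisfies $|\eta|=\inf_{g\in\cF_p}(g\circ\eta)'(0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the left derivative.} Whenever $\alpha(-r)\ll\eta(-t)$ with $r,t>0$, put
\[ \Delta(r,t)=\frac{\tau(\alpha(-r),p)-\tau(\alpha(-r),\eta(-t))}{t}. \]
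By the reverse triangle inequality, $\Delta$ is nonincreasing in $r$. By concavity, it is nondecreasing in $t$, and $\Delta(\mu r,\mu t)\le\Delta(r,t)$ for $0<\mu\le1$. Hence $\ell(\alpha,\eta):=\inf\Delta$ is the left derivative at $0$ of $\tau(\alpha(-r),\eta(\cdot))$, for every $r$. We have $\ell(\alpha,\eta)\ge|\eta|=\ell(\eta,\eta)$ and
\begin{equation}\label{eq:ell}
|\log\ell(\alpha,\eta)-\log\ell(\alpha,\eta')|\le\theta(\eta,\eta').
\end{equation}
If $\theta(\alpha,\alpha')<\log\lambda$, then $\alpha'(-\lambda\mu r)\le\alpha(-\mu r)$ for small $\mu$. Evaluating the quotient for $\alpha'$ at $(\lambda\mu r,\mu t)$ gives
\[ \ell(\alpha',\eta)\le\Delta(r,t)+(\lambda^2-1)|\alpha|r/t. \]
So $\ell(\cdot,\eta)$ is upper semicontinuous for $\theta$, and its continuity points are residual. By separability and \eqref{eq:ell}, there is a $\theta$-dense set of $\alpha$ at which $\ell(\cdot,\eta)$ is continuous for every $\eta$.

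\emph{Step 2: the right derivative.} Take such an $\alpha$, a point $q=\alpha(-r_0)\in X_o$, and any $\eta$. Put $h(t)=\tau(q,\eta(t))$. We claim that $h'_+(0)\ge\ell(\alpha,\eta)$. Since $h$ is concave, this shows $\tau(q,\cdot)\in\cF_p$.

Fix $s\in(0,1)$, $\lambda>1$ and a small $\ve>0$. Put $x_r=\alpha(-r)$. For small $r$, let $\eta_r$ be a maximally extended geodesic with $\eta_r(-\ve)=\eta(-\ve)$ and $\eta_r(0)=x_r$, and put $y_r=\eta_r(-sr)$. By Lemma~\ref{lm:ball},
\begin{equation}\label{eq:yr}
\alpha(-(1+Cs)r)\le y_r\le\alpha(-r),
\end{equation}
with $C$ independent of $r$ and $s$. Concavity for $\eta_r$ and $\eta$ on $[-\ve,0]$ gives
\[ \tau(y_r,\eta(-sr))\ge(1-sr/\ve)\,\tau(x_r,p). \]
Along a sequence $r\to0$, the $\eta_r$ converge to a geodesic $\tilde\eta$ that agrees with $\eta$ for $t\le0$. Since $p$ is regular, $\tilde\eta(\delta)\ll\eta(\lambda\delta)$ for some small $\delta>0$. For small $r$ in this sequence, we may thus apply concavity to $\eta_r(t-sr)$ and $\eta(\lambda t)$ on $[0,\delta]$. At $t=sr$ it gives
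\[ \tau(x_r,\eta(\lambda sr))\ge(1-sr/\delta)\,\tau(y_r,p). \]
Let $\alpha_r$ be a geodesic through $p$ with $\alpha_r(-r)=y_r$. Combining the two inequalities,
\begin{align*}
\lambda sr\,h'_+(0)&\ge h(\lambda sr)-h(0)\ge\tau(x_r,\eta(\lambda sr))-\tau(x_r,p)\\
&\ge\tau(y_r,p)-\tau(y_r,\eta(-sr))-O(r^2)\ge sr\,\ell(\alpha_r,\eta)-O(r^2).
\end{align*}
By \eqref{eq:yr}, $\theta(\alpha,\alpha_r)\le\log(1+Cs)$. Letting $r\to0$, then $s\to0$ and $\lambda\to1$, proves the claim.

Finally, let such $\alpha$ tend to $\eta$. Upper semicontinuity gives $\ell(\alpha,\eta)\to|\eta|$.
\end{proof}

\subsection{The linear structure}

The \emph{velocity} of a geodesic $\gamma$ through $p$ is the element $\dot\gamma(0)$ of the vector space $\R^{\cF_p}$ given by $g\mapsto(g\circ\gamma)'(0)$. It depends only on one half of $\gamma$. Let $\Omega_p$ be the set of velocities, $T_pX$ its linear span, and $v_0$ the radial velocity. For $\xi\in T_pX$, put
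\[ F_p(\xi)=\max\Bigl\{0,\inf_{g\in\cF_p}\xi(g)\Bigr\},\qquad\|\xi\|=\sup_{g\in\cF_p}\frac{|\xi(g)|}{v_0(g)}. \]
Proposition~\ref{pr:diff} says that $F_p(\dot\gamma(0))=|\gamma|$. By \eqref{eq:ell}, $\|\cdot\|$ is a finite norm, and every $v\in\Omega_p$ satisfies $v\ge cv_0$ coordinatewise for some $c>0$.

Let $x_k,y_k\to p$ and $r_k\downarrow0$, with $d(x_k,y_k)=O(r_k)$. We write $(y_k-x_k)/r_k\to\xi$ if $(g(y_k)-g(x_k))/r_k\to\xi(g)$ for all $g\in\cF_p$. We use two facts.
\begin{enumerate}
\item[(S)] If $\gamma_k\to\gamma$ and $\gamma(0)=p$, then $(\gamma_k(tr_k)-\gamma_k(0))/r_k\to t\dot\gamma(0)$ for all $t\in\R$.
\item[(M)] Given $x_k\to p$, $r_k\downarrow0$ and $\xi\in T_pX$, there are $y_k$ with $(y_k-x_k)/r_k\to\xi$.
\end{enumerate}
Fact (S) holds because the concave functions $g\circ\gamma_k$ converge to a function differentiable at $0$. For (M) with $\xi=t\dot\gamma(0)$, take geodesics $\gamma_k$ through $x_k$ with $\gamma_k(-\ve)=\gamma(-\ve)$. They form a bounded family, and all their limits have velocity $\dot\gamma(0)$. So $y_k=\gamma_k(tr_k)$ works by (S). A general $\xi$ requires finitely many such moves.

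\begin{lemma}[Blow-up]\label{lm:blow}
Let $x_k,y_k\to p$ and $d(x_k,y_k)=O(r_k)$. Then a subsequence satisfies $(y_k-x_k)/r_k\to\xi$ for some $\xi\in T_pX$. Whenever this convergence holds,
\[ \tau(x_k,y_k)/r_k\to F_p(\xi),\qquad d(x_k,y_k)/r_k\to\|\xi\|. \]
Moreover, $\Omega_p=\{F_p>0\}$.
\end{lemma}

\begin{proof}
For $t\ge0$, put $x_k(t)=\varphi_{tr_k}(x_k)$. By (S), $(x_k-x_k(t))/r_k\to tv_0$. The functions $h_k(t)=\tau(x_k(t),y_k)/r_k$ are nondecreasing and locally uniformly bounded. Pass to a subsequence converging pointwise to some $h$. Since $x_k(C)\le y_k$, we have $h(t)>0$ for large $t$.

Suppose $h(t)>0$. By Lemma~\ref{lm:cpt}, the geodesics from $x_k(t)$ to $y_k$, parametrized on $[0,r_k]$ and extended, subconverge to a geodesic $\gamma$ through $p$ of speed $h(t)$. By (S), $(y_k-x_k)/r_k\to\dot\gamma(0)-tv_0$ along this subsequence. This proves the first assertion. Once the limit $\xi$ is fixed, it also shows
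\begin{equation}\label{eq:h}
h(t)>0\ \Longrightarrow\ \xi+tv_0\in\Omega_p\ \text{ and }\ h(t)=F_p(\xi+tv_0)\ge F_p(\xi).
\end{equation}
By Lemma~\ref{lm:lip}, if $h(t)\ge c$ and $t\le T$, then $h>0$ on $[t-\delta,t]\cap[0,\infty)$, where $\delta>0$ depends on $c$ and $T$ but not on $t$. If $F_p(\xi)>0$, this and \eqref{eq:h} give $h(0)>0$ in finitely many steps, and so $\xi\in\Omega_p$. In all cases $h(0)=F_p(\xi)$. This proves the formula for $\tau$ and, by (M), the last assertion.

If $t>\|\xi\|$, then $F_p(tv_0\pm\xi)>0$. By the formula for $\tau$, eventually $\varphi_{tr_k}(x_k)\ll y_k$ and $\varphi_{tr_k}(y_k)\ll x_k$, so that $d(x_k,y_k)\le tr_k$. Conversely, if $d(x_k,y_k)\le tr_k$ infinitely often, then $tv_0\pm\xi\ge0$ coordinatewise, because each $g$ is monotone for $\le$. Hence $\|\xi\|\le t$.
\end{proof}

\begin{proposition}[Charts]\label{pr:chart}
The space $T_pX$ has finite dimension $n$, and $F_p$ is a Lorentz norm. Let $g_1,\dots,g_n\in\cF_p$ be such that the functionals $\xi\mapsto\xi(g_i)$ form a basis of $T_p^*X$, and use them to identify $T_pX$ with $\R^n$. Then $\Phi=(g_1,\dots,g_n)$ maps a neighborhood of $p$ onto an open set by a bi-Lipschitz homeomorphism. It satisfies \eqref{eq:E}, and $d(x,y)/\|\Phi(y)-\Phi(x)\|\to1$ as $x,y\to p$, $x\neq y$.
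\end{proposition}

We call such a chart \emph{admissible at $p$}. One exists because $\cF_p$ separates the points of $T_pX$.

\begin{proof}
If $\|\xi-v_0\|\le1/2$, then $F_p(\xi)\ge F_p(v_0)/2$. So $\xi$ is the velocity of a geodesic $\gamma$, and $d(p,\gamma(t))\le2t$ for small $t>0$ by Lemma~\ref{lm:blow}. These geodesics form a bounded family. By \eqref{eq:ell}, convergence of geodesics through $p$ implies norm convergence of velocities. Hence the ball $\{\|\xi-v_0\|\le1/2\}$ is compact, and $\dim T_pX<\infty$.

The cone $\Omega_p=\{F_p>0\}$ is convex. It is open, since each of its elements dominates a multiple of $v_0$. Its closure contains no line, since all coordinates are nonnegative on it. The function $F_p$ is concave on $\Omega_p$, upper semicontinuous, and zero elsewhere. Thus it is continuous, and is a Lorentz norm.

Apply Lemma~\ref{lm:blow} to arbitrary sequences $x_k\ne y_k$ tending to $p$, with $r_k=d(x_k,y_k)$. This gives both asymptotic formulas, so $\Phi$ is bi-Lipschitz on a compact neighborhood $K$ of $p$.

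Suppose there were $\zeta_k\to\Phi(p)$ outside $\Phi(K)$. Let $x_k\in K$ minimize $r_k=|\zeta_k-\Phi(x_k)|$. Then $x_k\to p$, and we may assume $(\zeta_k-\Phi(x_k))/r_k\to\xi$. By (M), there are $y_k\in K$ with $|\zeta_k-\Phi(y_k)|=o(r_k)$, a contradiction. So $\Phi(K)$ contains a ball around $\Phi(p)$.
\end{proof}

\begin{remark}[Independence of choices]\label{rm:ind}
Shrinking $X$ or moving $o$ to the future makes $\cF_p$ smaller. The restriction map between the corresponding tangent spaces sends velocities to velocities. By (M) and Lemma~\ref{lm:blow}, it is injective and preserves $F_p$. Thus $(T_pX,F_p)$ is intrinsic, and a local $\tau$-preserving homeomorphism induces linear isometries of tangent spaces.
\end{remark}

Let $W$ be a small diamond around $p$ on which the admissible chart $\Phi$ is bi-Lipschitz with open image. We identify $W$ with $\Phi(W)$. A point $x\in W$ is \emph{ordinary} for $\Phi$ if it is regular and $\Phi$ is admissible at $x$. Let $W_0$ be the set of ordinary points.

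\begin{lemma}[Ordinary points]\label{lm:ord}
Almost every point of $W$ is ordinary.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:reg} and Rademacher's theorem, almost every $x$ is regular and is a point of differentiability of all $\tau(q,\cdot)$ with $q\in\cD\cap I^-(x)$. Fix such an $x$. For a function $u$ that is concave along geodesics near $x$, let $\partial u$ be the collection of both one-sided derivatives at $0$ of $u\circ\eta$, for all geodesics $\eta$ through $x$.

Let $E$ be the span of $\partial g_1,\dots,\partial g_n$. By the chain rule, $E$ contains $\partial\tau(q,\cdot)$ for $q\in\cD\cap I^-(x)$. If $g=\tau(q,\cdot)\in\cF_x$ and $q_j\to q$ with $q_j\in\cD$, then $\partial\tau(q_j,\cdot)\to\partial g$ pointwise, by concavity and the differentiability of $g\circ\eta$. Hence $\partial g\in E$. These $\partial g$ span a copy of $T_x^*X$, which has dimension $n$ by Proposition~\ref{pr:chart} and invariance of dimension. So they span $E$. Consequently the $g_i$ belong to $\cF_x$ and form a basis of $T_x^*X$.
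\end{proof}

For $x\in W_0$, we regard $F_x$ as a Lorentz norm on $\R^n$. Geodesics are differentiable whenever they pass through $W_0$. If $x_k\to x$ in $W_0$, then \eqref{eq:E} at $x$ and the concavity of the coordinates give
\begin{equation}\label{eq:cont}
F_{x_k}\to F_x\ \text{locally uniformly},\qquad\dot\gamma_k(0)\to\dot\gamma(0)\ \text{ if }\gamma_k\to\gamma,\ \gamma_k(0)=x_k.
\end{equation}

\section{Rigidity of the tangent norms}\label{sc:rig}

Call a geodesic segment with regular endpoints \emph{rigid} if some linear isometry between the tangent spaces at its endpoints carries its initial velocity to its final velocity. Keeping track of the velocity compensates for the noncompactness of the isometry groups.

\begin{lemma}[Limits of isometries]\label{lm:lim}
Let $F_k\to F$ and $F_k'\to F'$ locally uniformly, all being Lorentz norms on $\R^n$. Let $v_k\to v$ and $v_k'\to v'$, with $F(v)>0$. If $P_k$ are linear isometries from $F_k$ to $F_k'$ with $P_kv_k=v_k'$, then a subsequence converges to a linear isometry from $F$ to $F'$ sending $v$ to $v'$.
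\end{lemma}

\begin{proof}
The map $P_k$ carries the convex set $\{\xi\mid F_k(v_k\pm\xi)\ge F(v)/2\}$ onto the corresponding set for $F_k'$ and $v_k'$. For large $k$, these sets contain a fixed ball around $0$. They also miss a fixed large sphere, since the corresponding sets for $F$ and $F'$ are compact. Hence $P_k$ and $P_k^{-1}$ are bounded.
\end{proof}

\subsection{Jacobi fields}

Put $\cP=\{(x,y)\in W^2\mid x\ll y\}$ and $m_t(x,y)=[x,y]_t$. In this subsection and the next, the parameter $t$ is rational. Suppose all $m_t$ are differentiable at $(x,y)$. The \emph{Jacobi fields} along $\gamma(t)=[x,y]_t$ are then the maps $t\mapsto J(t)=dm_t(J(0),J(1))$, with $J(0),J(1)\in\R^n$ arbitrary.

\begin{definition}[Good pairs]
A pair $(x,y)\in\cP$ is \emph{good} if
\begin{enumerate}[(G1)]
\item all $m_t$ are differentiable at $(x,y)$, and $\partial_ym_t$ is invertible for $0<t\le1$;
\item $m_t(x,y)\in W_0$ for $0\le t\le1$;
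\item every Jacobi field that vanishes on $(0,1)$ vanishes at $0$.
\end{enumerate}
\end{definition}

We do not know that almost all pairs are good, but there are enough of them. For $x\in W_0$, let $\log_xy=\lim_{t\to0}(m_t(x,y)-x)/t$ be the initial velocity of $[x,y]$. By Lemma~\ref{lm:lip}, $\log_x$ is locally Lipschitz, with constants locally uniform on $\cP$.

\begin{lemma}[Existence of good pairs]\label{lm:good}
For almost every $x\in W$, the pair $(x,y)$ is good for almost every $y$ at which $\log_x$ has an invertible differential.
\end{lemma}

\begin{proof}
All $m_t$ are differentiable at almost every pair. Since $\log_x\circ\,m_t(x,\cdot)=t\log_x$ and $\log_x$ is locally Lipschitz, the invertibility of $d\log_x$ at $y$ then implies (G1). By Fubini's theorem, it remains to show that almost every pair satisfying (G1) is good.

For $t>0$, the map $(x,y)\mapsto(x,m_t(x,y))$ has nonzero Jacobian at such pairs. The area formula and Lemma~\ref{lm:ord} therefore give (G2) almost everywhere.

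For (G3), consider the locally Lipschitz maps $\Psi_s(z,y)=(m_s(z,y),y)$ on $\cP$, for rational $s\in(0,1)$. Their images cover $\cP$, by (D). By the area formula, almost every $(x,y)$ equals some $\Psi_s(z,y)$ with $d\Psi_s$ invertible at $(z,y)$. Let $J$ be a Jacobi field along $[x,y]$ vanishing on $(0,1)$, and put
\[ (z_\ve,y_\ve)=(z,y)+\ve\,d\Psi_s^{-1}(J(0),J(1)),\qquad x_\ve=m_s(z_\ve,y_\ve). \]
Then $x_\ve=x+\ve J(0)+o(\ve)$, while $w_\ve:=m_t(x_\ve,y_\ve)=m_t(x,y)+o(\ve)$ for $0<t<1$. We have $x_\ve=[z_\ve,w_\ve]_\sigma$ with $\sigma=s/(s+t(1-s))$. Lemma~\ref{lm:lip} gives $|J(0)|\le C(1-\sigma)$, with $C$ independent of $t$. Letting $t\to0$ shows $J(0)=0$.
\end{proof}

\subsection{Parallel transport}

\begin{proposition}[Good geodesics are rigid]\label{pr:rigid}
If $(x,y)$ is good, then $\gamma(t)=[x,y]_t$ is rigid.
\end{proposition}

\begin{proof}
\emph{Step 1: convex norms.} If $u$ is an affine function, then $u(t)\dot\gamma(t)$ is a Jacobi field, as one sees by sliding the endpoints along $\gamma$. Suppose a Jacobi field $J$ lies in $\Omega$ at two times. Apply concavity to $\gamma$ and $[x+\ve J(0),y+\ve J(1)]$, and use \eqref{eq:E}. We find that $J$ lies in $\Omega$ between these times, and that $F(J(t))$ is concave there. Adding small multiples of $\dot\gamma$ gives the same statement for $\overline\Omega$. It follows that the norm
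\[ \|\xi\|_t=\min\{s\ge0\mid s\dot\gamma(t)\pm\xi\in\overline\Omega_{\gamma(t)}\} \]
is convex along every Jacobi field.

For $t>0$, use $B(t)=\partial_ym_t$ as a frame of $T_{\gamma(t)}X$. In this frame, Jacobi fields take the form $a+H(t)b$, where $H=B^{-1}\partial_xm_t$ and $b=J(0)$. The norms $N_t(\xi)=\|B(t)\xi\|_t$ are convex in $t\in[0,1]$, with $N_0=0$. So on every compact subinterval of $(0,1)$,
\begin{equation}\label{eq:N}
c|\xi|\le N_t(\xi)\le C|\xi|,\qquad|N_t(\xi)-N_s(\xi)|\le C|t-s||\xi|.
\end{equation}

\emph{Step 2: nondegeneracy.} Fix rationals $0<t'<t''<1$. For large $m$, put $h=(t''-t')/m$ and $t_k=t'+kh$, $-1\le k\le m+1$. Write $N_k=N_{t_k}$ and $D_k=H(t_k)-H(t_{k-1})$. The values of a Jacobi field at $t_{k-1},t_k,t_{k+1}$ are $\xi-D_kb$, $\xi$, $\xi+D_{k+1}b$, with $\xi$ and $b$ arbitrary. Hence
\begin{equation}\label{eq:three}
2N_k(\xi)\le N_{k-1}(\xi-D_kb)+N_{k+1}(\xi+D_{k+1}b).
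\end{equation}
Taking $\xi=D_kb$ and using \eqref{eq:N} gives
\[ 2N_k(D_kb)\le(1+Ch)\bigl(N_k(D_kb)+N_k(D_{k+1}b)\bigr). \]
Together with the symmetric choice $\xi=-D_{k+1}b$, this yields $c|D_kb|\le|D_{k+1}b|\le C|D_kb|$ for small $h$.

Suppose $H(\cdot)b$ takes the same value at two times in $(0,1)$. Then a Jacobi field $a+H(t)b$ vanishes at both times, and so between them. For any larger interval $[t',t'']$ and large $m$, some $D_kb$ vanishes, and hence all do. Thus the field vanishes on $(0,1)$, and $b=0$ by (G3). We conclude that the $D_k$ are invertible, and that the matrices $Q_k=D_{k+1}D_k^{-1}$, $0\le k\le m$, are bounded independently of $m$.

\emph{Step 3: the estimate}
\begin{equation}\label{eq:Q}
\sum_{k=0}^m|Q_k-I|^2\le Ch.
\end{equation}
Let $\tilde N_k$ be the convolution of $N_k$ with a fixed even mollifier. Then $\tilde N_k$ is convex, $\tilde N_k(\xi)\ge c|\xi|$, and $\tilde N_k\le C$ on the unit ball. Choose a large constant $\varrho$. For $|\zeta|=1$, convexity shows that $\nabla\tilde N_k\cdot\zeta\ge c/2$ on the unit ball centered at $(\varrho-1)\zeta$. Therefore
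\begin{equation}\label{eq:coer}
\int_{|\xi|\le\varrho}|\nabla\tilde N_k(\xi)\cdot\zeta|\,d\xi\ge c|\zeta|\qquad\text{for all }\zeta.
\end{equation}
On bounded sets, \eqref{eq:N} gives $|\nabla^2\tilde N_k|\le C$ and $|\nabla\tilde N_{k\pm1}-\nabla\tilde N_k|\le Ch$. The second differences $\mu_k=\tilde N_{k-1}-2\tilde N_k+\tilde N_{k+1}$ are nonnegative, and their sum telescopes. So $\bar\mu_k=\int_{|\xi|\le\varrho}\mu_k\,d\xi$ satisfies $\sum_k\bar\mu_k\le Ch$.

Inequality \eqref{eq:three} survives the convolution. Apply it with $D_kb=\pm w$, $|w|\le1$, and expand by Taylor's formula:
\[ |\nabla\tilde N_k(\xi)\cdot(Q_k-I)w|\le\mu_k(\xi)+C(h|w|+|w|^2)\qquad(|\xi|\le\varrho). \]
Integrate in $\xi$, use \eqref{eq:coer}, and let $w$ range over the sphere of radius $h+\sqrt{\bar\mu_k}$. We obtain $|Q_k-I|\le C(h+\sqrt{\bar\mu_k})$, which implies \eqref{eq:Q}.

\emph{Step 4: the transport.} Write $V_k$ for $T_{\gamma(t_k)}X$ in the frame $B(t_k)$. Call a linear map $P\colon V_j\to V_k$ an \emph{expansion} if $F\circ P\ge F$ and $P\dot\gamma(t_j)=\dot\gamma(t_k)$. An expansion does not increase the norms $\|\cdot\|_t$. By Step~1, the following maps are expansions:
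\begin{align*}
S_k&=2(I+Q_k^{-1})^{-1}\colon V_{k-1}\to V_k,&&J(t_{k-1})\mapsto2J(t_k)\ \text{ for }J(t_{k+1})=0,\\
R_k&=2(I+Q_k)^{-1}\colon V_{k+1}\to V_k,&&J(t_{k+1})\mapsto2J(t_k)\ \text{ for }J(t_{k-1})=0.
\end{align*}
As matrices, $R_kS_k=I-(I-Q_k)^2(I+Q_k)^{-2}$. Hence $\det R_k\det S_k=1+O(|Q_k-I|^2)$. By \eqref{eq:Q}, the expansions
\[ S_m\cdots S_1\colon T_{\gamma(t')}X\to T_{\gamma(t'')}X,\qquad R_0\cdots R_{m-1}\colon T_{\gamma(t'')}X\to T_{\gamma(t')}X \]
have determinants whose product tends to $1$ as $m\to\infty$. They are bounded, so they subconverge to expansions $S$ and $R$ with $\det(RS)=1$.

The function $u(\xi)=F(\xi)F(\dot\gamma(t')-\xi)$ on $T_{\gamma(t')}X$ is continuous and has compact support. We have $u\circ RS\ge u$, and both sides have the same integral. So they are equal. This forces $F\circ RS=F$ near $0$, and hence everywhere. Since $F\le F\circ S\le F\circ RS$, the map $S$ is a linear isometry.

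Finally, let $t'\to0$ and $t''\to1$, and use \eqref{eq:cont} and Lemma~\ref{lm:lim}.
\end{proof}

\begin{remark}[The Berwald condition]\label{rm:Ber}
The map $S_k$ is twice the differential of a midpoint map, so $S$ is determined by the geodesics alone. On a smooth Finsler spacetime $(M,L)$, the Jacobi equation gives $2(D^{\dot\gamma}_{\dot\gamma}B)H'+BH''=0$. Since $S$ solves $\xi'=\frac12H''(H')^{-1}\xi$, it is the parallel transport $D^{\dot\gamma}_{\dot\gamma}V=0$.

In the notation of \cite{BEOR}, the invariance of $F$ under it reads
\[ \sum_j\frac{\partial L}{\partial x^j}(w)v^j=\sum_{i,j}\frac{\partial L}{\partial v^i}(w)N^i_j(v)w^j\qquad(v,w\in\Omega_x),\qquad N^i_j=\frac12\frac{\partial G^i}{\partial v^j}. \]
Differentiate twice in $v$. The symmetric form $T=\partial_v^3G(v)(a,\cdot,\cdot)$ then satisfies $dL_w(T(b,w))=0$ for all $b$. Differentiating $dL_w(T(w,w))=0$ in the direction $b$ now gives $g_w(b,T(w,w))=0$, so $T=0$. Thus the spray $G$ is quadratic on the timelike cones, which is the Berwald condition there.
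\end{remark}

\subsection{Proof of Theorem~\ref{th:A}}

Let $p$ be regular, with $W$ as above, and let $\Sigma\subset\Omega_p$ be a closed ball. For $x\in W_0$ near $p$, we have $F_x\ge c$ on $\Sigma$, so every $v\in\Sigma$ is the velocity of a geodesic through $x$. These geodesics form a bounded family by Lemma~\ref{lm:cpt}, as $f$ is Lipschitz. Hence there are $\ve>0$ and a compact set $K\subset W$ such that, for all $x\in W_0$ near $p$,
\[ \log_x(K_x)\supset\ve\Sigma,\qquad\text{where }K_x=\{y\in K\mid\tau(x,y)\ge c\ve\}. \]
The Jacobian of $\log_x$ on $K_x$ is uniformly bounded. By the area formula and Lemma~\ref{lm:good}, for almost every $x$ near $p$ the set
\[ E_x=\{y\in K_x\mid(x,y)\text{ is good}\} \]
has measure at least a constant $c'>0$.

We claim that $T_xX$ is linearly isometric to $T_pX$ for all such $x$ close enough to $p$. Otherwise, take counterexamples $x_k\to p$. Since $K$ has finite measure, some $y$ lies in infinitely many $E_{x_k}$. Then $y\in W_0$ and $p\ll y$. By Proposition~\ref{pr:rigid}, infinitely many $[x_k,y]$ are rigid. By \eqref{eq:cont} and Lemma~\ref{lm:lim}, so is $[p,y]$. Hence $T_{x_k}X\cong T_yX\cong T_pX$ for these $k$, a contradiction.

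Thus every regular point $p$ has a chart neighborhood $W_p$ in which almost every point is regular with tangent space isometric to $T_pX$. If $x\in W_p$ is any regular point, then $W_x\cap W_p$ has positive measure, so $T_xX\cong T_pX$. Let $M$ be the union of all the $W_p$. Assertions (I) and (II) follow from Lemma~\ref{lm:reg} and Proposition~\ref{pr:chart}. Assertion (III) follows because overlapping sets $W_p$ share regular points. \qed

\section{Non-branching spacetimes}\label{sc:nb}

Now let $X$ be non-branching. Every point $x$ is regular. We write $\Phi_x$ for a chart admissible at $x$, with values in $T_xX$.

\subsection{Geodesics}

Suppose that $\gamma,\eta$ are geodesics through $x$ with the same velocity. Then $d(\gamma(t),\eta(t))=o(t)$ by Lemma~\ref{lm:blow}. The concave function $\tau(\gamma(-\ve),\eta(t))$ thus has right derivative $|\gamma|$ at $0$, and is at most $|\gamma|(\ve+t)$ for $t\ge0$. So the past half of $\gamma$ and the future half of $\eta$ form a geodesic. Non-branching gives $\gamma=\eta$.

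\begin{proof}[Proof of Theorem~\ref{th:B}{\rm (II)}]
The first assertion is Theorem~\ref{th:A}(III). For the second, it suffices to treat a segment $[x,y]$ in $W$. For $x'\in W_0$, the map $\log_{x'}$ is continuous and injective, hence open by invariance of domain. By the area formula and Lemma~\ref{lm:good}, good pairs have positive measure in every nonempty open subset of $\cP$. So there are good pairs $(x_k,y_k)\to(x,y)$ with $x_k$ ordinary for $\Phi_x$ and $y_k$ ordinary for $\Phi_y$. Apply Proposition~\ref{pr:rigid}, then \eqref{eq:cont} in these two charts, and Lemma~\ref{lm:lim}.
\end{proof}

\subsection{The differentiable structure}

The functions $\tau(q,\cdot)$ need not be differentiable everywhere, even in a normed space. We correct them by iterating a smoothing procedure of Greene--Wu type \cite{GW}. For a function $u$ that is Lipschitz near $x$, put
\[ |u|_x=\limsup_{y,z\to x}\frac{|u(y)-u(z)|}{d(y,z)},\qquad\omega_x(u)=\min_{\lambda\in T_x^*X}|u-\lambda\circ\Phi_x|_x. \]
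By Lemma~\ref{lm:blow}, the seminorm $\omega_x$ does not depend on the choice of $\Phi_x$. It vanishes exactly when $u\circ\Phi_x^{-1}$ is strictly differentiable at $\Phi_x(x)$.

\begin{lemma}[Almost differentiability]\label{lm:omega}
If $g\in\cF_x$, then $\omega_y(g)\to0$ as $y\to x$.
\end{lemma}

\begin{proof}
For a geodesic $\gamma$, let $I_\gamma$ be the closed interval between the one-sided derivatives of $g\circ\gamma$ at $0$. If $\gamma_k\to\gamma$ and $r_k\downarrow0$, concavity shows that all limits of $(g(\gamma_k(r_k))-g(\gamma_k(0)))/r_k$ lie in $I_\gamma$. The length $|I_\gamma|$ is upper semicontinuous in $\gamma$, and vanishes if $\gamma(0)=x$.

Fix $y$ near $x$. Let $\lambda$ be a limit of differentials of $g\circ\Phi_y^{-1}$ at points $\zeta_k\to\Phi_y(y)$. Then $\lambda(\dot\gamma(0))\in I_\gamma$ for every $\gamma$ through $y$. Indeed, take $r_k$ tending to $0$ fast enough. The geodesics from $\zeta_k$ to $\zeta_k+r_k\dot\gamma(0)$ on $[0,r_k]$, extended, converge to $\gamma$, by \eqref{eq:E}, Lemma~\ref{lm:cpt} and (S).

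Now let $y_k\ne z_k$ tend to $y$, and put $r_k=d(y_k,z_k)$. Join $\varphi_{2r_k}(y_k)$ to $y_k$ and to $z_k$ by geodesics on $[0,r_k]$. By Lemma~\ref{lm:cpt}, their extensions lie in a bounded family $\Gamma$ independent of $y$. Passing to limits and using (S), we obtain $|g-\lambda\circ\Phi_y|_y\le2\sup|I_\gamma|$, where $\gamma$ ranges over the limits of $\Gamma$ through $y$. This bound tends to $0$ as $y\to x$, by compactness and upper semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}{\rm (I)}]
Let $K$ be a closed ball centered at $p$ in the chart $\Phi_p$. Let $u$ be Lipschitz near $K$, with $\omega_x(u)<\ve$ for all $x\in K$. We construct $u'$ near $K$ with
\begin{equation}\label{eq:smooth}
\omega_y(u')<\ve/2,\qquad|u'-u|_y\le6\ve\qquad(y\in K).
\end{equation}
Each $x\in K$ has a neighborhood on which $\Phi_x$ is $2$-bi-Lipschitz into $(T_xX,\|\cdot\|)$ and some $u-\lambda\circ\Phi_x$ is $\ve$-Lipschitz. Mollify $u$ in this chart to get $u_x$. On a smaller neighborhood, $u_x-u$ is $5\ve$-Lipschitz, and it tends to $0$ uniformly with the mollification radius. Moreover, $u_x$ is a smooth function of $\Phi_x$ with gradient bounded independently of that radius. By Lemma~\ref{lm:omega}, $\omega_y(u_x)<\ve/4$ on a neighborhood of $x$ independent of the radius.

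Cover $K$ by finitely many such neighborhoods, take a subordinate Lipschitz partition of unity $\chi_i$, and put $u'=\sum\chi_iu_i$. Near $y\in K$,
\[ u'=\sum\chi_i(y)u_i+\sum\bigl(\chi_i-\chi_i(y)\bigr)(u_i-u). \]
The seminorm $|\cdot|_y$ of the last sum is at most $\sum\mathrm{Lip}(\chi_i)\sup|u_i-u|$. This is less than $\ve/4$ for small radii, which proves \eqref{eq:smooth}.

Iterate the construction, normalizing the value at $p$. Since $K$ is convex in the chart, the iterates converge in the Lipschitz norm on $K$. The limit $u_\infty$ satisfies $\omega_y(u_\infty)=0$ in the interior of $K$, and $|u_\infty-u|_p\le12\ve$.

By Lemma~\ref{lm:omega}, this applies to the components of $\Phi_p$ with $\ve$ as small as we like, provided $K$ is small. The corrected map $\Psi$ is then a bi-Lipschitz chart near $p$. For every $y$ in its domain, $\Psi\circ\Phi_y^{-1}$ is strictly differentiable at $\Phi_y(y)$, and its differential is invertible because the map is bi-Lipschitz. Transition maps between such charts are strictly differentiable everywhere, and hence $C^1$.

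In these charts, \eqref{eq:E} and (S) hold at every point. Therefore $F$ is continuous, geodesics are $C^1$, and \eqref{eq:cont} holds everywhere. For a $C^1$-curve $c$ from $x$ to $y$ with $F(\dot c)>0$, apply \eqref{eq:E} and the reverse triangle inequality on fine partitions. This gives $\tau(x,y)\ge\int F(\dot c)\,dt$, and equality holds for the geodesic.
\end{proof}

\subsection{Flat and Lorentzian spacetimes}

For smooth positive definite Berwald spaces, the analog of Theorem~\ref{th:B}(III) follows from holonomy considerations (cf.\ \cite{Sz}). We use first variation instead.

\begin{proof}[Proof of Theorem~\ref{th:B}{\rm (III)}]
Work in a $C^1$-chart near $p$, with $V=T_pX$, and let $\mathsf G$ be the group of linear isometries of $V$. Fix $q\gg p$. By (II) and Lemma~\ref{lm:lim}, applied to the segments $[x,q]$, there are linear isometries $V\to T_xX$ that tend to the identity as $x\to p$. The same holds at every other base point. Since $\mathsf G$ is discrete, for $x$ near $p$ there is exactly one isometry $E_x\colon V\to T_xX$ close to the identity, and it is continuous in $x$.

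Along a geodesic, $E^{-1}\dot\gamma$ is a continuous curve in a $\mathsf G$-orbit, by (II). The orbit is countable, so the curve is constant. Thus each $v\in\Omega\subset V$ defines a continuous local flow $\psi_v^t$, whose orbits are the geodesics with $E^{-1}\dot\gamma=v$.

We claim that $\psi^t_v$ preserves $\tau$. For $x,y$ near $p$, put $h(t)=\tau(\psi_v^tx,\psi_v^ty)$. The set $\{h>0\}$ is an interval, on which $h$ is concave. Suppose $x\ll y$, and let $\gamma=[x,y]$ and $u=E^{-1}\dot\gamma$. For small $s>0$ and $r=|t|/s$, \eqref{eq:E} gives
\begin{align*}
h(t)&\ge\tau(\psi_v^tx,\gamma(r))+(1-2r)F(u)+\tau(\gamma(1-r),\psi_v^ty)\\
&=h(0)+\frac{|t|}{s}\bigl(F(u+sv)+F(u-sv)-2F(u)\bigr)+o(t)\qquad\text{as }t\to0.
\end{align*}
If $F$ is differentiable at $u$, letting $s\to0$ shows $h'_+(0)\ge0\ge h'_-(0)$. Then $h$ has its maximum at $0$. Such pairs are dense, because the maps $\log_x$ are open. So $h$ has its maximum at $0$ whenever $h(0)>0$. Shifting $t$, we see that $h$ takes at most one positive value. By continuity it is constant.

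By Remark~\ref{rm:ind}, $\psi_v^t$ maps an orbit of $\psi_w$ to an orbit of $\psi_{w(t)}$ with $w(t)\in\mathsf Gw$. As $w(t)$ is continuous, it equals $w$. Hence the flows commute. For a basis $v_1,\dots,v_n\in\Omega$, the map
\[ \sum t_iv_i\longmapsto\psi_{v_1}^{t_1}\cdots\psi_{v_n}^{t_n}(p) \]
is therefore $C^1$ with differential $E$. In the resulting chart $F$ is constant and geodesics are straight lines. By (I), $\tau(x,y)=F(y-x)$ near $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:C}]
By Theorem~\ref{th:B}, $F^2=-g$ on the future cones for a Lorentzian metric $g$. It is continuous, since a quadratic form is determined by its values on an open set.

Consider a timelike triangle in our localized space. Let $y$ be a vertex and $\gamma\colon[0,l]\to X$ the opposite side, with unit speed, and suppose $y\ll\gamma(l)$. Let $a$ be the length of the side between $y$ and $\gamma(0)$, and put $h(t)=\tau(y,\gamma(t))$. Where $h(t)>0$, let $u$ be the final velocity of $[y,\gamma(t)]$. By Step~1 of Proposition~\ref{pr:diff} and \eqref{eq:E}, we have $h'_-(t)=dF_u(\dot\gamma(t))$, that is, $hh'_-=-g(u,\dot\gamma)$.

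Apply concavity to the geodesics from $y$ and from $\gamma(0)$ to $\gamma(t)$, and use \eqref{eq:E} at their common endpoint. This gives
\[ a^2\le-g(u-t\dot\gamma,u-t\dot\gamma)=h^2+t^2-2thh'_-. \]
So $\psi(t)=(h(t)^2-t^2-a^2)/t$ is nonincreasing where $h>0$. On that interval and its closure,
\[ h(t)^2\ge t^2+a^2+t\psi(l). \]
The right-hand side is the signed squared time separation of the corresponding points $\bar y,\bar\gamma(t)$ of the comparison triangle in the Minkowski plane. If $h$ vanishes somewhere, let $t_*$ be its last zero. Then $\bar y\not\ll\bar\gamma(t_*)$, and hence $\bar y\not\ll\bar\gamma(t)$ for $t\le t_*$. Thus $\tau(y,\gamma(t))\ge\bar\tau(\bar y,\bar\gamma(t))$ for all $t$.

Time reversal gives the same inequality for $\tau(\gamma(t),y)$. This is the one-sided triangle comparison, which is equivalent to the comparison for arbitrary pairs of points on the sides by \cite[Proposition~3.3]{BKR}.
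\end{proof}

\section{Further problems}\label{sc:prob}

\subsection{Connections}

We constructed isometric transport maps along a dense set of geodesics in the non-branching case, but not a linear connection. It is natural to expect a torsion-free connection with measure coefficients that preserves $F$. One may then ask, in analogy with Szab\'o's theorem \cite{Sz}, whether $X$ has the geodesics of a continuous Lorentzian metric whenever the linear isometries of $(V,F)$ preserve a Lorentzian quadratic form. Theorem~\ref{th:B}(III) and Corollary~\ref{cr:C} settle the two extreme cases.

\subsection{The singular set}

Our argument shows that $X\setminus M$ is nowhere dense, but it gives no bound on its dimension. For metric spaces, the singular sets admit a rectifiable stratification \cite{LN,FG3}. A Lorentzian counterpart would require a description of the tangent cones at points where geodesics branch.

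\end{document}
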